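\documentclass[11pt]{article}

\usepackage[a4paper, margin=2.7cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{re-decomp}{Theorem~\ref{thm-decomp}}
\newtheorem*{re-chitwo}{Theorem~\ref{thm-chi2}}
\newtheorem*{re-optimal}{Theorem~\ref{thm-optimal}}
\newtheorem*{re-bounds}{Theorem~\ref{thm-bounds}}
\newtheorem*{re-hard}{Theorem~\ref{thm-hard}}

\newcommand{\GUT}{\mathcal{G}_{\text{UT}}}
\newcommand{\BUT}{\mathcal{B}_{\text{UT}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}

\title{Coloring graphs with no three-path-configuration\\ and no proper wheel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\GUT$ be the class of graphs whose only induced Truemper configurations are universal wheels and twin wheels. Boncompagni, Penev, and Vu\v{s}kovi\'c decomposed these graphs by clique-cutsets and proved that they satisfy $\chi \leq 2\omega^4$. They left open the order of the optimal $\chi$-bounding function and the complexity of coloring. We strengthen their decomposition theorem, and we deduce that whenever $\chi > \frac74\omega$, the chromatic number is attained by an induced subgraph of stability number two. For all large $\omega$, this gives an exact formula for the optimal $\chi$-bounding function in terms of a Ramsey function for short cycles. In particular, $\chi \leq \frac12\omega^{3/2}+\omega$, and no bound of order $\omega^{5/4-\varepsilon}$ holds. We also prove that optimal coloring is NP-hard for $\GUT$, and we give a $\frac74$-approximation algorithm.
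\end{abstract}

\section{Introduction}

We consider only finite simple graphs. A graph $G$ {\em contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$, and otherwise $G$ is {\em $H$-free}. We write $\chi(G)$, $\omega(G)$, and $\alpha(G)$ for the chromatic, clique, and stability numbers of $G$, and $\overline{G}$ for its complement. An induced cycle with at least four vertices is a {\em hole}, and one with at least five vertices is a {\em long hole}. A {\em clique-cutset} is a clique, possibly empty, whose deletion leaves a disconnected graph.

There are three kinds of {\em three-path-configuration} ({\em 3PC}). A {\em theta} is a subdivision of $K_{2,3}$. A {\em prism} is a subdivision of $\overline{C_6}$ in which no edge of a triangle is subdivided. A {\em pyramid} is obtained from $K_4$ by subdividing two or three of the edges at one vertex, and no other edge. A {\em wheel} is formed by a hole and one more vertex with three or more neighbors in the hole. The wheel is {\em universal} if these neighbors make up the whole hole, {\em twin} if they are exactly three consecutive vertices, and {\em proper} in all other cases. The 3PCs and the wheels are known as {\em Truemper configurations}.

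Boncompagni, Penev, and Vu\v{s}kovi\'c~\cite{BPV} introduced the class $\GUT$ of (3PC, proper wheel)-free graphs, which extends the class of chordal graphs. We need a few definitions to state their main theorem. The {\em anticomponents} of $G$ are the complements of the components of $\overline{G}$, and an anticomponent is {\em nontrivial} if it has more than one vertex. A {\em long ring} is a graph whose vertex set is partitioned into $k \geq 5$ nonempty cliques $X_i$ ($i \in \mathbb{Z}_k$) so that, for each $i$, the closed neighborhoods of the vertices of $X_i$ form a chain with largest member $X_{i-1} \cup X_i \cup X_{i+1}$. A {\em 5-hyperhole} arises from $C_5$ by substituting a nonempty clique for each vertex; it is a long ring. Let $\LL$ be the class of (long hole, $K_{2,3}$, $\overline{C_6}$)-free graphs. The basic class $\BUT$ consists of the graphs $G$ of the following three types:
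\begin{itemize}
\item[(B1)] one anticomponent of $G$ is a long ring, and the others are trivial;
\item[(B2)] $G \in \LL$;
\item[(B3)] $\alpha(G) = 2$, and each anticomponent of $G$ is a 5-hyperhole or is $(C_5,\overline{C_6})$-free.
\end{itemize}

\begin{theorem}\cite[Lemma~1.5 and Theorem~1.6]{BPV} \label{thm-BPV}
We have $\BUT \subseteq \GUT$. If $G \in \GUT$ has no clique-cutset, then $G \in \BUT$.
\end{theorem}

This theorem says nothing about the graphs in $\LL$. By a separate argument, it was shown in~\cite{BPV} that graphs in $\GUT$ satisfy $\chi \leq 2\omega^4$, and also $\chi = O(\omega^4/\log^2\omega)$. The order of the optimal $\chi$-bounding function for $\GUT$ was left open. So was the complexity of the maximum weight stable set problem and of the optimal coloring problem (ColP).

There has been progress since. Maffray, Penev, and Vu\v{s}kovi\'c~\cite{Rings} gave a polynomial time coloring algorithm and the optimal $\chi$-bounding function for the graphs in $\GUT$ that contain no universal wheel. By a theorem of Dallard et al.~\cite{K23}, graphs in $\GUT$ do not have $K_{2,3}$ as an induced minor. Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS} showed that the minimal separators of such graphs have stability number at most two, and that the maximum weight stable set problem for them can be solved in polynomial time. Combined with~\cite{BerryBordat} (see also~\cite{Bisimplicial}), the first of these facts yields a vertex of degree less than the Ramsey number $R(3,\omega)$, and hence $\chi = O(\omega^2/\log\omega)$. For Ramsey-type bounds of this kind in other classes, see~\cite{NguyenOum}. We know of no better bound for $\GUT$ in the literature, and of no solution to the question about the ColP.

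We state our structural result in subsection~\ref{sec-res-decomp}, and our results on coloring in subsection~\ref{sec-res-chi}. Section~\ref{sec-prelim} collects the tools that we use, and sections~\ref{sec-decomp}--\ref{sec-alg} contain the proofs.

\subsection{Results: A decomposition theorem for the class $\GUT$} \label{sec-res-decomp}

A set $W \subseteq V(G)$ is {\em pentagonal} if it can be partitioned into five (possibly empty) cliques $W_i$ ($i \in \mathbb{Z}_5$) such that each $W_i \cup W_{i+1}$ is a clique. Equivalently, $\overline{G}[W]$ has a homomorphism to $C_5$. Summing over the five cliques $W_i \cup W_{i+1}$ gives $|W| \leq \frac52\omega(G[W])$.

Let $\PP$ be the class of all $G \in \LL$ in which every set $W$ with $\alpha(G[W]) \leq 2$ is pentagonal. This class is closed under taking induced subgraphs. Let $\BUT^*$ be the subclass of $\BUT$ obtained by replacing (B2) with the condition that $G \in \PP$.

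\begin{theorem} \label{thm-decomp}
If $G \in \GUT$ has no clique-cutset, then $G \in \BUT^*$. Moreover, every graph in $\PP$ has a vertex whose neighborhood is pentagonal.
\end{theorem}

Thus the graphs in $\PP$ are $\frac52(\omega-1)$-degenerate. In contrast, the ratio $\chi/\omega$ is unbounded on $\LL$. Theorem~\ref{thm-decomp} shows that, once clique-cutsets are removed, only graphs of stability number two are responsible for this.

\subsection{Results: $\chi$-Boundedness and algorithms} \label{sec-res-chi}

Let $\chi_2(G)$ be the largest chromatic number of an induced subgraph of $G$ of stability number at most two.

\begin{theorem} \label{thm-chi2}
Every $G \in \GUT$ satisfies $\chi(G) \leq \max\{\chi_2(G),\lfloor \frac74\omega(G) \rfloor\}$.
\end{theorem}

Let $f(k) = \max\{\chi(G) \mid G \in \GUT,\ \omega(G) \leq k\}$; this is the optimal $\chi$-bounding function for $\GUT$. Let $r(k)$ be the largest number of vertices in a $(C_3,C_5,C_6)$-free graph of stability number at most $k$. Set
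\[
g(k) = \max\Big\{3j+\sum_{i=1}^t \Big\lceil \frac{r(k_i)}{2} \Big\rceil \ \Big|\ j,t \geq 0,\ k_1,\dots,k_t \geq 1,\ 2j+k_1+\dots+k_t = k\Big\},
\]
where all the variables are integers.

\begin{theorem} \label{thm-optimal}
For all $k \geq 1$, we have $g(k) \leq f(k) \leq \max\{g(k),\lfloor \frac74 k \rfloor\}$ and $\frac12 r(k) \leq g(k) \leq \frac12(r(k)+k)$. For all sufficiently large $k$, we have $f(k) = g(k)$, and $f(k) = (\frac12+o(1))r(k)$.
\end{theorem}

Standard estimates for $r(k)$ now give the following.

\begin{theorem} \label{thm-bounds}
Every $G \in \GUT$ satisfies $\chi(G) \leq \frac12\omega(G)^{3/2}+\omega(G)$. Furthermore, there are constants $c_1,c_2 > 0$ such that for all $k \geq 2$,
\[
c_1\Big(\frac{k}{\log k}\Big)^{5/4} \leq f(k) \leq c_2\frac{k^{3/2}}{\sqrt{\log k}}.
\]
\end{theorem}

Our last result settles the complexity of the ColP for $\GUT$.

\begin{theorem} \label{thm-hard}
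The ColP is NP-hard for $\LL$, and therefore for $\GUT$.
\end{theorem}

On the positive side, any $G \in \GUT$ can be colored in polynomial time with at most $\max\{\chi(G),\lfloor \frac74\omega(G) \rfloor\}$ colors (Theorem~\ref{thm-approx}). The table compares these results with earlier ones.

\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
 & lower bound on $f(k)$ & upper bound on $f(k)$ & ColP \\
\hline\hline
\cite{BPV} & $\lfloor 3k/2 \rfloor$ & $O(k^4/\log^2 k)$ & ? \\
\hline
from \cite{BerryBordat,K23,DMS} & & $O(k^2/\log k)$ & ? \\
\hline
this paper, large $k$ & $g(k)$ & $g(k)$ & NP-hard \\
 & $\Omega((k/\log k)^{5/4})$ & $O(k^{3/2}/\sqrt{\log k})$ & \\
\hline
\end{tabular}
\end{center}

Two questions remain. First, we do not determine the exponent of $r(k)$, and so we do not determine that of $f(k)$. By Theorem~\ref{thm-optimal}, this is now purely a problem in Ramsey theory. An upper bound $f(k) = O(k^{3/2-\varepsilon})$ would improve the exponent in the best bound known to us, $O((k/\log k)^{3/2})$~\cite{CLRZ}, for the order of a graph with girth at least seven and stability number $k$. A lower bound $f(k) \geq k^{3/2-o(1)}$ would show that the exponent in the bound of Erd\H{o}s et al.~\cite{EFRS} for $R(C_5,K_k)$ is sharp. Second, we do not know whether $\frac74$ can be replaced by $\frac32$ in Theorem~\ref{thm-chi2}. If it can, then $f(k) = g(k)$ for all $k$.

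\section{Preliminaries} \label{sec-prelim}

\subsection{Terminology and notation}

The open and closed neighborhoods of a vertex $v$ in $G$ are $N_G(v)$ and $N_G[v]$. For $S \subseteq V(G)$, we let $N_G(S)$ be the set of vertices outside $S$ that have a neighbor in $S$. Two disjoint sets of vertices are {\em complete} to each other if all edges between them are present, and {\em anticomplete} if none is. The {\em join} of disjoint graphs is obtained from their union by making them pairwise complete. Both $\chi$ and $\omega$ are additive under joins. A vertex $u$ {\em dominates} a vertex $v$ if $N_G[v] \subseteq N_G[u]$. A vertex is {\em thin} if its neighborhood includes no stable set of size three.

A graph $G$ is {\em critical} if each of its proper induced subgraphs has chromatic number less than $\chi(G)$. A critical graph has no clique-cutset. We write $\nu(F)$ for the size of a maximum matching in $F$. If $\alpha(G) \leq 2$, then colorings of $G$ correspond to matchings of $\overline{G}$, and so $\chi(G) = |V(G)|-\nu(\overline{G})$.

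\subsection{A few preliminary lemmas}

Besides Theorem~\ref{thm-BPV}, we use the following published results.

\begin{lemma}\cite[Lemmas~7.3 and~8.14]{BPV}, \cite{Rings} \label{lemma-rings}
A long ring $R$ satisfies $\chi(R) \leq \lfloor \frac32\omega(R) \rfloor$. Long rings can be recognized and optimally colored in polynomial time.
\end{lemma}

\begin{lemma}\cite{OCF} (see also \cite[Theorem~1.2]{Avoidable}) \label{lemma-avoidable}
Every graph has a vertex $v$ such that each induced three-vertex path with middle vertex $v$ is part of a hole.
\end{lemma}

\begin{lemma}[Gallai; see \cite{LP}] \label{lemma-Gallai}
If $F$ is connected and $\nu(F \setminus v) = \nu(F)$ for all $v \in V(F)$, then $\nu(F) = \frac12(|V(F)|-1)$.
\end{lemma}

\begin{lemma}\cite{AKS} \label{lemma-AKS}
There is a constant $c > 0$ such that, for all $D \geq 2$, every triangle-free graph $F$ of maximum degree at most $D$ satisfies $\alpha(F) \geq c|V(F)|\frac{\log D}{D}$.
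\end{lemma}

\begin{lemma}\cite{Spencer} \label{lemma-Spencer}
There is a constant $c > 0$ such that, for all large $k$, some graph with at least $c(k/\log k)^{5/4}$ vertices has no cycle of length at most six and no stable set of size $k$.
\end{lemma}

We also need two simple facts. The second one follows from the results on minimal separators mentioned in the introduction, but a direct proof is short.

\begin{lemma} \label{lemma-walks}
A $(C_3,C_5)$-free graph has no closed walk of length three or five. In particular, if $G \in \LL$ and $\alpha(G[W]) \leq 2$, then $\overline{G}[W]$ has no such walk.
\end{lemma}
\begin{proof}
A shortest odd closed walk is an induced cycle. For the second statement, note that $C_5$ is self-complementary.
\end{proof}

\begin{lemma} \label{lemma-thin}
Every graph in $\LL$ has a thin vertex.
\end{lemma}
\begin{proof}
Let $G \in \LL$, and let $v$ be as in Lemma~\ref{lemma-avoidable}. All holes of $G$ have length four, so any two nonadjacent neighbors of $v$ have a common neighbor outside $N_G[v]$. Suppose that $\{a_1,a_2,a_3\} \subseteq N_G(v)$ is a stable set. For each $i$, let $z_i \notin N_G[v]$ be adjacent to the two vertices $a_j$ with $j \neq i$. Since $G$ is $K_{2,3}$-free, $z_i$ is not adjacent to $a_i$. If $z_1z_2 \in E(G)$, then $v,a_2,z_1,z_2,a_1,v$ is a long hole. By symmetry, it follows that $\{z_1,z_2,z_3\}$ is stable. But then $a_1,z_3,a_2,z_1,a_3,z_2,a_1$ is a long hole, a contradiction.
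\end{proof}

\section{A decomposition theorem for the class $\GUT$} \label{sec-decomp}

The proof of Theorem~\ref{thm-decomp} examines how the rest of the graph attaches to a set of stability number two that is not pentagonal. We start with a single vertex.

\begin{lemma} \label{lemma-vertex}
Let $G \in \LL$, let $W \subseteq V(G)$ satisfy $\alpha(G[W]) \leq 2$, and let $x \in V(G) \setminus W$. If neither $W \cap N_G(x)$ nor $W \setminus N_G(x)$ is a clique, then $W$ is pentagonal.
\end{lemma}
\begin{proof}
Set $F = \overline{G}[W]$, $A = W \setminus N_G(x)$, and $B = W \cap N_G(x)$. In this proof, edges, neighbors, walks, and stable sets are those of $F$. By hypothesis, both $F[A]$ and $F[B]$ have an edge. By Lemma~\ref{lemma-walks}, $F$ has no closed walk of length three or five.

\begin{quote}
\emph{(1) If $aa'$ is an edge of $F[A]$ and $bb'$ is an edge of $F[B]$, then there is an edge between $\{a,a'\}$ and $\{b,b'\}$.}
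\end{quote}
\begin{proof}[Proof of (1)]
Otherwise, $\{x,a,a',b,b'\}$ induces a $K_{2,3}$ in $G$. This proves (1).
\end{proof}

\begin{quote}
\emph{(2) If $bb'$ is an edge of $F[B]$, and $a,a' \in A$ are such that $ab$ and $a'b'$ are edges, then $aa'$ is an edge.}
\end{quote}
\begin{proof}[Proof of (2)]
Since $F$ is triangle-free, $a \neq a'$, and neither $ab'$ nor $a'b$ is an edge. If $aa'$ is not an edge, then $x,a,b,b',a',x$ is an induced $C_5$ in $\overline{G}$, and so $G$ contains $C_5$, a contradiction. This proves (2).
\end{proof}

Let $I$ be the set of isolated vertices of $F[A]$.

\begin{quote}
\emph{(3) $A \setminus I$ can be partitioned into stable sets $X$ and $Y$ so that no vertex of $F$ has neighbors in both.}
\end{quote}
\begin{proof}[Proof of (3)]
Fix an edge $uv$ of $F[B]$, and set $A_u = N_F(u) \cap A$ and $A_v = N_F(v) \cap A$. Let $X$ consist of the vertices of $A \setminus I$ that lie in $A_v$ or have a neighbor in $A_u$. Let $Y$ consist of those that lie in $A_u$ or have a neighbor in $A_v$. By (1), $X \cup Y = A \setminus I$. There is a walk of length two from each vertex of $X$ to $u$, and from each vertex of $Y$ to $v$. As there is no closed walk of length five, $X$ and $Y$ are stable and disjoint.

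Let $p \in X$ and $q \in Y$. We claim that there is a walk of length three between $p$ and $q$. If $p \in A_v$, then we take the edge $pv$ followed by a walk of length two from $v$ to $q$. The case $q \in A_u$ is symmetric. In the remaining case, $p$ has a neighbor in $A_u$ and $q$ has a neighbor in $A_v$, and these two neighbors are adjacent by (2). So the claim holds, and a common neighbor of $p$ and $q$ would give a closed walk of length five. This proves (3).
\end{proof}

\begin{quote}
\emph{(4) $F \setminus I$ is bipartite.}
\end{quote}
\begin{proof}[Proof of (4)]
Fix an edge $pq$ with $p \in X$ and $q \in Y$, and set $B_p = N_F(p) \cap B$ and $B_q = N_F(q) \cap B$. Let $B'$ be the set of nonisolated vertices of $F[B]$. Let $X'$ consist of the vertices of $B'$ that lie in $B_q$ or have a neighbor in $B_p$. Let $Y'$ consist of those that lie in $B_p$ or have a neighbor in $B_q$. Just as in the first paragraph of the proof of (3), $X'$ and $Y'$ are stable sets that partition $B'$.

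Suppose that some $b \in X'$ has a neighbor $p' \in X$. By (3), $b \notin B_q$, and so $b$ has a neighbor in $B_p$. Now (2) shows that $pp'$ is an edge, although $X$ is stable. Thus $X \cup X'$ is stable, and by symmetry, so is $Y \cup Y'$. Finally, a vertex of $B \setminus B'$ has no neighbors in $B$, and by (3) it has none in one of $X$ and $Y$. So each such vertex can be added to one of our two stable sets. This proves (4).
\end{proof}

Let $(Z_1,Z_2)$ be a bipartition of $F \setminus I$, and set $J = N_F(I)$. Then $J \subseteq B$, and (2) implies that $J$ is stable. Hence every edge of $F$ joins two sets that are consecutive in the cyclic order
\[
I,\quad Z_1 \cap J,\quad Z_2 \setminus J,\quad Z_1 \setminus J,\quad Z_2 \cap J.
\]
This is a homomorphism from $F$ to $C_5$, and so $W$ is pentagonal.
\end{proof}

\begin{lemma} \label{lemma-atom}
Let $G \in \LL$. If $\alpha(G) \geq 3$ and $G$ has no clique-cutset, then $G \in \PP$.
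\end{lemma}
\begin{proof}
Suppose that $G \notin \PP$. Subsets of pentagonal sets are pentagonal, so there is a set $W$ that is inclusion-wise maximal subject to $\alpha(G[W]) \leq 2$ and is not pentagonal. Since $\alpha(G) \geq 3$, we have $W \neq V(G)$. For each $x \notin W$, the maximality of $W$ implies that $W \setminus N_G(x)$ is not a clique. By Lemma~\ref{lemma-vertex}, $W \cap N_G(x)$ is therefore a clique.

Let $C$ be the vertex set of a component of $G \setminus W$. Since $W$ is not a clique and $G$ has no clique-cutset, $N_G(C)$ is not a clique. Choose distinct nonadjacent vertices $u,v \in W$ and a path $P = p_1,\dots,p_m$ in $G[C]$ with $up_1,vp_m \in E(G)$, so that $m$ is as small as possible. Then $P$ is induced, and $m \geq 2$ by the previous paragraph. The minimality of $m$ also gives the following.

\begin{quote}
\emph{(1) If two nonadjacent vertices of $W$ both have neighbors in $P$, then $p_1$ is the only neighbor in $P$ of one of them, and $p_m$ is the only neighbor in $P$ of the other.}
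\end{quote}

Let $U$ be the set of common neighbors of $u$ and $v$ in $G[W]$.

\begin{quote}
\emph{(2) $U$ is a clique of $G$.}
\end{quote}
\begin{proof}[Proof of (2)]
Every $c \in U$ has a neighbor in $P$, since otherwise $c,u,p_1,\dots,p_m,v,c$ is a long hole. Suppose that $c,d \in U$ are distinct and nonadjacent. By (1), we may assume that $p_1$ is the only neighbor of $c$ in $P$, and $p_m$ the only neighbor of $d$. Then $u,p_1,\dots,p_m,d,u$ is a hole, and so $m = 2$. But now $\{u,c,p_1,d,v,p_2\}$ induces a $\overline{C_6}$, with triangles $ucp_1$ and $dvp_2$, a contradiction. This proves (2).
\end{proof}

Set $F = \overline{G}[W]$. Since $F$ is triangle-free and $uv \in E(F)$, it follows from (2) that $N_F(u)$, $N_F(v)$, and $U$ are stable sets of $F$ that partition $W$. No vertex of $U$ has neighbors in $F$ in both $N_F(u)$ and $N_F(v)$, for this would give a closed walk of length five, contrary to Lemma~\ref{lemma-walks}. So $F$ is bipartite. Hence $W$ is pentagonal, a contradiction.
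\end{proof}

We can now prove Theorem~\ref{thm-decomp}, whose statement we repeat.

\begin{re-decomp}
If $G \in \GUT$ has no clique-cutset, then $G \in \BUT^*$. Moreover, every graph in $\PP$ has a vertex whose neighborhood is pentagonal.
\end{re-decomp}
\begin{proof}
By Theorem~\ref{thm-BPV}, we may assume that $G \in \LL$. If $\alpha(G) = 1$, then $G \in \PP$. If $\alpha(G) = 2$, then $G$ satisfies (B3). If $\alpha(G) \geq 3$, then $G \in \PP$ by Lemma~\ref{lemma-atom}. The second statement follows from Lemma~\ref{lemma-thin} and the definition of $\PP$.
\end{proof}

\section{$\chi$-Boundedness} \label{sec-chi}

In subsection~\ref{sec-reduce}, we reduce the problem to graphs of stability number two. In subsection~\ref{sec-opt}, we treat those graphs and prove Theorems~\ref{thm-optimal} and~\ref{thm-bounds}.

\subsection{Reduction to stability number two} \label{sec-reduce}

The next proof uses a Kempe chain argument that is familiar from work on Reed's conjecture for graphs with no odd holes; see~\cite{AKSu}.

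\begin{lemma} \label{lemma-color-P}
Every $G \in \PP$ has a coloring with at most $\lfloor \frac74\omega(G) \rfloor$ colors, and such a coloring can be found in polynomial time.
\end{lemma}
\begin{proof}
Set $\omega = \omega(G)$. Order the vertices as $v_1,\dots,v_n$ so that each $v_i$ has minimum degree in $G_i = G[\{v_1,\dots,v_i\}]$. By Theorem~\ref{thm-decomp}, $G_i$ has a vertex with a pentagonal neighborhood, and this neighborhood has clique number at most $\omega-1$. So $v_i$ has degree at most $\frac52(\omega-1)$ in $G_i$.

We color the vertices in order. Suppose that $G_{i-1}$ has been colored with colors $1,\dots,k$ (initially, $k = 0$), and set $N = N_{G_i}(v_i)$. If one of these colors is missing from $N$, then we give it to $v_i$. Otherwise, let $S$ be the set of vertices of $N$ whose color appears exactly once in $N$.

Suppose first that $S$ contains two nonadjacent vertices $u$ and $u'$. Let $K$ be the subgraph of $G_{i-1}$ induced by their two color classes. A shortest path between $u$ and $u'$ in $K$ would have length at least three and no interior vertex in $N$, and so it would form a long hole with $v_i$. Thus $u$ and $u'$ lie in different components of $K$. We exchange the two colors on the component that contains $u$, and we give $v_i$ the former color of $u$.

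If instead $S$ is a clique, then we give $v_i$ the new color $k+1$. In this case $|S| \leq \omega-1$, and so $2k \leq |N|+|S| \leq \frac72(\omega-1)$. Hence $k+1 \leq \frac74\omega$, as required.
\end{proof}

\begin{re-chitwo}
Every $G \in \GUT$ satisfies $\chi(G) \leq \max\{\chi_2(G),\lfloor \frac74\omega(G) \rfloor\}$.
\end{re-chitwo}
\begin{proof}
The right-hand side does not increase when we pass to an induced subgraph, so we may assume that $G$ is critical. By Theorem~\ref{thm-decomp}, $G \in \BUT^*$. If $G$ satisfies (B1), then it is a long ring or the join of a long ring and a complete graph, and Lemma~\ref{lemma-rings} gives $\chi(G) \leq \lfloor \frac32\omega(G) \rfloor$. If $G$ satisfies (B3), then $\chi(G) = \chi_2(G)$. If $G \in \PP$, then Lemma~\ref{lemma-color-P} applies.
\end{proof}

\subsection{The optimal $\chi$-bounding function} \label{sec-opt}

Set $r(0) = 0$. Clearly $r(1) = 2$, and disjoint unions show that $r(k+\ell) \geq r(k)+r(\ell)$. In particular, $r(k) \geq 2k$. It follows from the definition of $g$ that $g(k+\ell) \geq g(k)+g(\ell)$ and $g(k) \geq \lfloor \frac32 k \rfloor$; in particular, $g$ is increasing.

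The use of Gallai's lemma below follows the approach of Gy\'arf\'as, Seb\H{o}, and Trotignon~\cite{GST} to graphs whose complements are triangle-free.

\begin{lemma} \label{lemma-alpha2}
For all $k \geq 1$, the largest chromatic number of a graph $H \in \GUT$ with $\alpha(H) \leq 2$ and $\omega(H) \leq k$ is $g(k)$.
\end{lemma}
\begin{proof}
Let $j,k_1,\dots,k_t$ attain the maximum in the definition of $g(k)$. For each $i$, let $F_i$ be a $(C_3,C_5,C_6)$-free graph with $r(k_i)$ vertices and $\alpha(F_i) \leq k_i$. Let $H$ be the join of $\overline{F_1},\dots,\overline{F_t}$ and $j$ copies of $C_5$. Then $H$ is complete or satisfies (B3), and so $H \in \GUT$ by Theorem~\ref{thm-BPV}. We have $\alpha(H) \leq 2$ and $\omega(H) \leq k$. Since $\chi(\overline{F_i}) \geq \lceil r(k_i)/2 \rceil$, we also have $\chi(H) \geq g(k)$.

For the upper bound, suppose that $H \in \GUT$ satisfies $\alpha(H) \leq 2$ and $\chi(H) > g(\omega(H))$, and choose such an $H$ with the least number $n$ of vertices. Then $H$ is critical. Since $g$ is superadditive, $\overline{H}$ is connected. By Theorem~\ref{thm-BPV}, $H$ is either a long ring or $(C_5,\overline{C_6})$-free. The first case is excluded by Lemma~\ref{lemma-rings}, because $g(k) \geq \lfloor \frac32 k \rfloor$. So $\overline{H}$ is $(C_3,C_5,C_6)$-free, and $n \leq r(\omega(H))$. For each vertex $v$, the equality $\chi(H \setminus v) = \chi(H)-1$ says that $\nu(\overline{H} \setminus v) = \nu(\overline{H})$. Lemma~\ref{lemma-Gallai} now gives
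\[
\chi(H) = \frac{n+1}{2} = \Big\lceil \frac n2 \Big\rceil \leq \Big\lceil \frac{r(\omega(H))}{2} \Big\rceil \leq g(\omega(H)),
\]
a contradiction.
\end{proof}

The upper bounds in our next lemma use only the absence of $C_3$ and $C_5$. Bounds of this form are known~\cite{Denley,EFRS}, and we include the argument to obtain an explicit constant.

\begin{lemma} \label{lemma-r}
For all $k \geq 1$, we have $r(k) \leq k^{3/2}+k$. Furthermore, $r(k) = O(k^{3/2}/\sqrt{\log k})$ and $r(k) = \Omega((k/\log k)^{5/4})$.
\end{lemma}
\begin{proof}
The lower bound follows from Lemma~\ref{lemma-Spencer}. For the upper bounds, let $F$ be a $(C_3,C_5)$-free graph with $\alpha(F) \leq k$, and let $D \geq 1$ be a real number. Start with $I = \emptyset$, and repeat the following step as long as the current graph has a vertex of degree greater than $D$. Let $S$ be the neighborhood of such a vertex in the current graph, and let $T$ be the set of vertices of the current graph that have a neighbor in $S$. Add $S$ to $I$, and delete $S \cup T$.

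By Lemma~\ref{lemma-walks}, both $S$ and $T$ are stable. So the step deletes at most $|S|+k \leq (1+k/D)|S|$ vertices. At the end, $I$ is stable, and the remaining (possibly null) graph $F'$ is anticomplete to $I$ and has maximum degree at most $D$. Therefore
\[
|V(F)| \leq (1+k/D)|I|+|V(F')| \qquad\text{and}\qquad |I|+\alpha(F') \leq k.
\]
For $D = \sqrt{k}$, the bound $|V(F')| \leq (1+D)\alpha(F')$ gives $|V(F)| \leq (1+\sqrt{k})k$. For large $k$ and $D = \sqrt{k\log k}$, Lemma~\ref{lemma-AKS} gives $|V(F')| = O(kD/\log D)$, and so $|V(F)| = O(k^{3/2}/\sqrt{\log k})$.
\end{proof}

\begin{re-optimal}
For all $k \geq 1$, we have $g(k) \leq f(k) \leq \max\{g(k),\lfloor \frac74 k \rfloor\}$ and $\frac12 r(k) \leq g(k) \leq \frac12(r(k)+k)$. For all sufficiently large $k$, we have $f(k) = g(k)$, and $f(k) = (\frac12+o(1))r(k)$.
\end{re-optimal}
\begin{proof}
The bounds on $f(k)$ follow from Theorem~\ref{thm-chi2} and Lemma~\ref{lemma-alpha2}. Taking $j = 0$ and $t = 1$ in the definition of $g(k)$ shows that $g(k) \geq \frac12 r(k)$. Next, $3j \leq \frac12(r(2j)+2j)$ and $\lceil r(k_i)/2 \rceil \leq \frac12(r(k_i)+k_i)$. Adding these inequalities and using the superadditivity of $r$, we obtain $g(k) \leq \frac12(r(k)+k)$. By Lemma~\ref{lemma-r}, $r(k)/k \to \infty$, and the last two assertions follow.
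\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bounds}]
By Theorem~\ref{thm-optimal} and Lemma~\ref{lemma-r}, $g(k) \leq \frac12 k^{3/2}+k$. We also have $\lfloor \frac74 k \rfloor \leq \frac12 k^{3/2}+k$: for $k \leq 2$ this is checked directly, and for $k \geq 3$ it holds because $\frac12\sqrt{k} \geq \frac34$. Hence $f(k) \leq \frac12 k^{3/2}+k$. The other two bounds follow from the same two results.
\end{proof}

\section{Algorithms} \label{sec-alg}

In subsection~\ref{sec-approx}, we give our approximation algorithm. In subsection~\ref{sec-routes}, we describe an operation that preserves $\LL$, and in subsection~\ref{sec-hard}, we apply it twice to prove Theorem~\ref{thm-hard}.

\subsection{Approximate coloring} \label{sec-approx}

\begin{theorem} \label{thm-approx}
The following algorithm exists:
\begin{itemize}
\item Input: A graph $G \in \GUT$;
\item Output: A coloring of $G$ with at most $\max\{\chi(G),\lfloor \frac74\omega(G) \rfloor\}$ colors;
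\item Running time: Polynomial in $|V(G)|$.
\end{itemize}
\end{theorem}
\begin{proof}
Tarjan's algorithm~\cite{Tarjan} decomposes $G$, in polynomial time, into at most $|V(G)|$ induced subgraphs that have no clique-cutset. From $k$-colorings of these subgraphs, we obtain a $k$-coloring of $G$ by permuting colors. So it suffices to color each such subgraph $H$.

If $\alpha(H) \leq 2$, then a maximum matching of $\overline{H}$~\cite{Edmonds} gives an optimal coloring of $H$. If $H$ satisfies (B1), then we detect this and color $H$ optimally using Lemma~\ref{lemma-rings}. In all other cases, $H \in \PP$ by Theorem~\ref{thm-decomp}, and we apply Lemma~\ref{lemma-color-P}.
\end{proof}

\subsection{Routes} \label{sec-routes}

Call two vertices of a graph {\em comparable} if they are equal or one dominates the other. A {\em route} in a graph $H$ is a nonempty sequence of thin vertices, with repetitions allowed, in which any two consecutive terms are comparable. Given a finite list $\RR$ of routes in $H$, we construct a graph $H^{\RR}$ in two steps.

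\textbf{Step~1.} For each vertex that occurs in the routes, say $j$ times in total, substitute a clique of $2j$ {\em copies} of that vertex. Call the resulting graph $H'$. The vertices that occur in no route are left as they are, and we call them {\em fixed}. Allot two copies to each occurrence, so that each route $v_1,\dots,v_\ell$ gives rise to a sequence
\[
v_1',v_1'',v_2',v_2'',\dots,v_\ell',v_\ell''
\]
of $2\ell$ distinct vertices of $H'$, called its {\em track}. The tracks are pairwise disjoint.

\textbf{Step~2.} For each pair $\{u,v\}$ of consecutive vertices of a track, add a vertex $p_{uv}$ that is adjacent to all vertices of $H'$ except $u$ and $v$. Make the set $P$ of added vertices a clique. The resulting graph is $H^{\RR}$.

Observe that the vertices of the tracks are thin in $H'$. Also, consecutive vertices of a track are comparable in $H'$, and in particular they are adjacent.

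\begin{lemma} \label{lemma-route-class}
If $H \in \LL$, then $H^{\RR} \in \LL$.
\end{lemma}
\begin{proof}
No long hole, $K_{2,3}$, or $\overline{C_6}$ has two vertices with the same closed neighborhood, and so $H' \in \LL$. Suppose that an induced subgraph $Z$ of $H^{\RR}$ is one of these forbidden graphs. Then $Z$ meets $P$. Each vertex of $P$ has exactly two nonneighbors, and these are adjacent to each other. Hence $Z$ is not a hole of length six or more, and no vertex of $P$ belongs to a stable set of size three.

Suppose that $Z$ is a $K_{2,3}$. Its side of size three then lies in $H'$. Its other side consists of a vertex of $P$ and a vertex of a track. The latter is not thin in $H'$, a contradiction.

So $Z$ is a $C_5$ or a $\overline{C_6}$. In both graphs, every vertex has two nonneighbors, and no vertex dominates another. In particular, if $p_{uv} \in V(Z)$, then $u,v \in V(Z)$.

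\begin{quote}
\emph{(1) Suppose that $p_{uv} \in V(Z)$ and that $u$ dominates $v$ in $H'$. Then there is a vertex $w \neq v$, consecutive with $u$ on its track, such that $p_{uw} \in V(Z)$.}
\end{quote}
\begin{proof}[Proof of (1)]
Some vertex of $Z$ other than $u$ is adjacent to $v$ and not to $u$. This vertex is not in $H'$, so it is a vertex $p_{uw}$ with $w \neq v$. This proves (1).
\end{proof}

Of any two consecutive pairs of a track that share a vertex, one has the form $\{v_i',v_i''\}$. So (1) implies that $Z$ contains the vertex of $P$ associated with such a pair. Since $v_i'$ and $v_i''$ dominate each other in $H'$, we can apply (1) to each of them. We find that $Z$ contains three vertices of $P$ and four vertices of a track. This is impossible, because $|V(Z)| \leq 6$.
\end{proof}

A {\em selection} is a subgraph of $H'$ induced by all the fixed vertices and exactly one vertex of each track. The next lemma shows that coloring $H^{\RR}$ amounts to an instance of selective coloring in the sense of~\cite{Selective}.

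\begin{lemma} \label{lemma-route-chi}
$\chi(H^{\RR}) = |P|+\min\{\chi(S) \mid \text{$S$ is a selection}\}$.
\end{lemma}
\begin{proof}
Consider a coloring of $H^{\RR}$. It uses $|P|$ colors on $P$. The color of $p_{uv}$ appears on at most one other vertex, which must be $u$ or $v$. A track with $2\ell$ vertices has only $2\ell-1$ consecutive pairs, so one of its vertices has a color not used on $P$. The same is true of every fixed vertex. Thus some selection receives none of the colors used on $P$.

Conversely, let $S$ be a selection. Pair each $p_{uv}$ with whichever of $u$ and $v$ is farther, along their track, from the selected vertex of that track. These $|P|$ pairs are stable sets that partition $V(H^{\RR}) \setminus V(S)$, and so $\chi(H^{\RR}) \leq |P|+\chi(S)$.
\end{proof}

\subsection{NP-hardness of the optimal coloring problem} \label{sec-hard}

We reduce from \textsc{Numerical Matching with Target Sums}. An instance consists of positive integers $a_i,b_i,c_i$ ($1 \leq i \leq n$). The question is whether there are permutations $\sigma,\tau$ of $\{1,\dots,n\}$ such that $a_{\sigma(t)}+b_{\tau(t)} = c_t$ for all $t$. This problem is NP-complete even when the integers are written in unary~\cite[Problem~SP17]{GJ}.

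\begin{re-hard}
The ColP is NP-hard for $\LL$, and therefore for $\GUT$.
\end{re-hard}
\begin{proof}
Fix an instance as above. We may assume that $\sum_i (a_i+b_i) = \sum_t c_t$, since otherwise the answer is no. Set $\ell = 2\max_t c_t+1$ and $k = 2\ell$.

We first build a graph $H_t$ for each $t \in \{1,\dots,n\}$. Its vertex set is the union of three disjoint cliques
\begin{align*}
A_t &= \{u_1^t,\dots,u_n^t\}, \qquad B_t = \{w_1^t,\dots,w_n^t\},\\
M_t &= \{q_A^t,q_B^t\} \cup \{m_{x,y}^t \mid x,y \in \mathbb{Z},\ x,y \geq 0,\ c_t-1 \leq x+y \leq c_t\}.
\end{align*}
The edges between these cliques are as follows:
\begin{itemize}
\item $A_t$ is anticomplete to $B_t$;
\item $q_A^t$ is complete to $A_t$ and anticomplete to $B_t$;
\item $q_B^t$ is complete to $B_t$ and anticomplete to $A_t$;
\item $m_{x,y}^t$ is adjacent to $u_i^t$ if and only if $x < a_i$, and to $w_j^t$ if and only if $y < b_j$.
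\end{itemize}

\begin{quote}
\emph{(1) $H_t$ has no holes, and each vertex $m_{x,y}^t$ is thin in $H_t$.}
\end{quote}
\begin{proof}[Proof of (1)]
Any two vertices of $A_t$ are comparable, so a hole contains at most one of them. The two neighbors of that vertex in the hole would lie in the clique $M_t$, which is impossible. So no hole meets $A_t$, and similarly no hole meets $B_t$. As $M_t$ is a clique, there are no holes.

A stable set of size three must have the form $\{u_i^t,m_{x',y'}^t,w_j^t\}$, where $a_i \leq x'$ and $b_j \leq y'$. If it lies in the neighborhood of $m_{x,y}^t$, then $x < a_i$ and $y < b_j$. But then $x'+y' \geq x+y+2$, contrary to the definition of $M_t$. This proves (1).
\end{proof}

The sequence
\[
m_{0,c_t}^t,\ m_{0,c_t-1}^t,\ m_{1,c_t-1}^t,\ m_{1,c_t-2}^t,\ \dots,\ m_{c_t-1,0}^t,\ m_{c_t,0}^t
\]
lists all $2c_t+1$ vertices $m_{x,y}^t$. Consecutive terms differ in only one coordinate, and so they are comparable. By (1), the sequence is a route. Repeat its last term until it has exactly $\ell$ terms, and let $G_t$ be the graph obtained by applying the construction of subsection~\ref{sec-routes} to $H_t$ and this one route. Let $K_t$ be the vertex set of the track, and let $P_t$ be the set of vertices added in Step~2. Then $K_t$ is a clique of size $k$. The set $P_t$ is a clique of size $k-1$, complete to $A_t \cup B_t \cup \{q_A^t,q_B^t\}$. By (1) and Lemma~\ref{lemma-route-class}, $G_t \in \LL$.

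Next, we form a graph $H$ from the disjoint union of $G_1,\dots,G_n$. We add new vertices $o^1,\dots,o^n$ and $s^0,\dots,s^n$, together with just those edges needed to make
\[
Q_t = K_t \cup \{q_A^t,q_B^t,o^t,s^{t-1},s^t\}
\]
a clique for each $t \in \{1,\dots,n\}$. The graph $H$ is obtained from $G_1,\dots,G_n$ and complete graphs by repeatedly gluing along cliques. No long hole, $K_{2,3}$, or $\overline{C_6}$ has a clique-cutset, and so $H \in \LL$.

Set $Q_0 = Q_{n+1} = \emptyset$. Then
\begin{gather*}
N_H[o^t] = Q_t, \qquad N_H[s^t] = Q_t \cup Q_{t+1},\\
N_H[u_i^t] \subseteq N_H[q_A^t] = Q_t \cup (A_t \cup P_t), \qquad N_H[w_j^t] \subseteq N_H[q_B^t] = Q_t \cup (B_t \cup P_t).
\end{gather*}
Each of these neighborhoods is covered by two cliques, so all these vertices are thin in $H$. For each $i$, let $R_i^A$ be the sequence that starts with $s^0$ and continues, for $t = 1,\dots,n$ in turn, with
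\[
o^t,\ q_A^t,\ u_i^t,\ q_A^t,\ o^t,\ s^t.
\]
For each $j$, define $R_j^B$ in the same way, using $q_B^t$ and $w_j^t$ in place of $q_A^t$ and $u_i^t$. The neighborhoods displayed above show that these $2n$ sequences are routes in $H$. Let $\RR$ be the list of them. By Lemma~\ref{lemma-route-class}, $H^{\RR} \in \LL$. The fixed vertices of this construction are those in $\bigcup_t (K_t \cup P_t)$.

\begin{quote}
\emph{(2) The instance has a solution if and only if some selection for $H$ and $\RR$ is $k$-colorable.}
\end{quote}
\begin{proof}[Proof of (2)]
Suppose that $\sigma,\tau$ is a solution. For each $t$, select a copy $u^t$ of $u_{\sigma(t)}^t$ from the track of $R_{\sigma(t)}^A$, and a copy $w^t$ of $w_{\tau(t)}^t$ from the track of $R_{\tau(t)}^B$. The resulting selection is the disjoint union of the subgraphs induced by the sets $K_t \cup P_t \cup \{u^t,w^t\}$, so we may color these separately. Let $z \in K_t$ be a copy of $m_{x,y}^t$, where $x = a_{\sigma(t)}$ and $y = b_{\tau(t)}$. Then $\{u^t,z,w^t\}$ is stable. As in the proof of Lemma~\ref{lemma-route-chi}, $(K_t \setminus \{z\}) \cup P_t$ can be partitioned into $k-1$ stable pairs. So $k$ colors suffice.

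Conversely, fix a $k$-coloring of a selection. Every copy of a vertex $o^t$, $s^t$, $q_A^t$, or $q_B^t$ is complete to one of the cliques $K_1,\dots,K_n$, which have size $k$. So no such copy is selected. Hence the track of each $R_i^A$ contributes a copy of $u_i^t$ for some $t$, and the track of each $R_j^B$ contributes a copy of $w_j^t$ for some $t$.

Exactly one color, say $\gamma_t$, is missing from the clique $P_t$, and all selected copies of vertices of $A_t \cup B_t$ must have this color. Since $A_t$ and $B_t$ are cliques, each of them has at most one selected copy. There are $n$ routes of each kind, and so each $A_t$ and each $B_t$ has exactly one selected copy, say of $u_{\sigma(t)}^t$ and of $w_{\tau(t)}^t$. Here $\sigma$ and $\tau$ are permutations.

The color $\gamma_t$ also appears on $K_t$, say on a copy of $m_{x,y}^t$. This vertex is nonadjacent to $u_{\sigma(t)}^t$ and to $w_{\tau(t)}^t$, and so
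\[
a_{\sigma(t)}+b_{\tau(t)} \leq x+y \leq c_t.
\]
Since $\sum_i (a_i+b_i) = \sum_t c_t$, equality holds for every $t$. This proves (2).
\end{proof}

Let $P$ be the clique added in Step~2 of the construction of $H^{\RR}$. By (2) and Lemma~\ref{lemma-route-chi}, the instance has a solution if and only if $\chi(H^{\RR}) \leq |P|+k$. The graph $H^{\RR}$ can be built in time polynomial in the unary size of the instance. So the ColP is NP-hard for $\LL$. Finally, $\LL \subseteq \GUT$ by Theorem~\ref{thm-BPV}.
\end{proof}

\end{document}
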